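# Gaussian interpolation on nonuniform grids: characterization of the optimal $L^p$ rate and sharp rates under jitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hangelbroek, Madych, Narcowich and Ward proved that interpolation on $h\mathbb Z^n$ by translates of a fixed Gaussian approximates $W^k_p$ functions to order $h^k$, with a logarithmic loss for $p=1,\infty$. For $1<p<\infty$ we determine all separated Cartesian grids on which this rate holds. For every $1\le p\le\infty$ and $\delta<1/2$ we find the exact order of the worst error when the grid hyperplanes are displaced by at most $\delta h$. For $n\ge2$ we show that moving a single node can make the error exponentially large.

## 1. Introduction

Let $X\subset\mathbb R^n$ be nonempty and *separated*: distinct points are at distance at least $q>0$. Put $d_X=\operatorname{dist}(\cdot,X)$. We call $X$ *quasi-uniform* if also $d_X\le Q<\infty$.

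Throughout, $1/p+1/p'=1$, and $k$ is an integer with $k>n/p$ (or $k\ge n$ if $p=1$). For $f\in W^k_p(\mathbb R^n)$, let $I_h^Xf$ be the unique function $\sum_{x\in X}\mu_xe^{-|\cdot-hx|^2}$, $\mu\in\ell^p(X)$, that equals $f$ on $hX$. Writing $\|f\|_{W^k_p}=\|f\|_p+|f|_{W^k_p}$, set
$$\mathcal E(X,h)=\sup\{\|f-I_h^Xf\|_p:\ \|f\|_{W_p^k}\le1\}.$$

### Previous results

The main theorem of Hangelbroek, Madych, Narcowich and Ward [1] is
$$\mathcal E(\mathbb Z^n,h)\le\begin{cases}Ch^k,&1<p<\infty,\\ Ch^k(1+|\log h|)^n,&p=1,\infty.\end{cases}\tag{1.1}$$
The logarithmic growth of the Lebesgue constant on $\mathbb Z$ is due to Riemenschneider and Sivakumar [2].

Hamm [3], building on Schlumprecht and Sivakumar [4], obtained the rate $h^k$ for $p=2$ when $X\subset\mathbb R$ and $\{e^{ix\xi}\}_{x\in X}$ is a Riesz basis of $L^2(-\pi,\pi)$. He also gave a simple multivariate extension, and noted that he had no results for $p\ne2$. Hamm and Ledford treated other kernels, on the lattice for all $p$ [5] and off it in $L^2$ [6].

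I know of no earlier version of (1.1) on nonuniform grids for $p\neq2$, no converse, and no rates beyond Kadec's threshold $1/4$.

### New results

Let $PW^p_\sigma$ be the space of functions in $L^p(\mathbb R)$ with spectrum in $[-\sigma,\sigma]$. A separated set $X\subset\mathbb R$ is *complete interpolating* for $PW_\sigma^p$ if restriction to $X$ is an isomorphism onto $\ell^p(X)$. Lyubarskii and Seip [7] described these sets by a Muckenhoupt condition, recalled in Section 5.

**Theorem 1.** Let $1<p<\infty$ and $X=X_1\times\dots\times X_n$, with each $X_i\subset\mathbb R$ separated. The following are equivalent.

- (a) $\mathcal E(X,h)\asymp h^k$ as $h\to0$.
- (b) $\liminf_{h\to0}h^{-k}\mathcal E(X,h)<\infty$.
- (c) Each $X_i$ is complete interpolating for $PW^p_{\sigma_i}$ for some $\sigma_i>0$.

The condition depends on $p$. For example, $\{j+\frac13\operatorname{sgn}j\}_{j\in\mathbb Z}$ satisfies it exactly when $1<p<3/2$.

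Let $\mathcal J_\delta$ be the class of sets $X_1\times\dots\times X_n$ with $X_i=\{j+\delta_{i,j}\}_{j\in\mathbb Z}$ and $|\delta_{i,j}|\le\delta$. Put $\beta=\min(1/p,1/p')$ and
$$\Phi(T)=\begin{cases}1,&2\delta<\beta,\\ \log T,&2\delta=\beta,\\ T^{2\delta-\beta},&\beta<2\delta<1-\beta,\\ T^{2\delta-\beta}(\log T)^{1-\beta},&\beta<2\delta=1-\beta,\\ T^{4\delta-1},&2\delta>1-\beta.\end{cases}$$

**Theorem 2.** Let $1\le p\le\infty$ and $0\le\delta<1/2$. For all small $h$,
$$\sup_{X\in\mathcal J_\delta}\mathcal E(X,h)\asymp h^k\,\Phi(h^{-2})^n.$$
If $p=1$ or $\infty$, then $\mathcal E(X,h)\ge ch^k|\log h|^n$ for every $X\in\mathcal J_\delta$. The constants depend only on $n,p,k,\delta$.

The case $\delta=0$ is (1.1) with matching lower bounds. For $p=\infty$ and $\delta>0$, the sharp rate is $h^{k-4n\delta}$. The exponents $2\delta$ (for $p=\infty$) and $4\delta-1$ (for $p=2$) in $\Phi$ are those conjectured by Austin and Trefethen [8] for the analogous trigonometric problem. There, Chen, Lin and Zhang [9] proved the $p=2$ bound up to a logarithm.

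The product structure cannot simply be dropped from Theorem 2.

**Theorem 3.** Let $n\ge2$. For $y\notin\mathbb Z^n$, put $X_y=(\mathbb Z^n\setminus\{0\})\cup\{y\}$.

- (a) For fixed $y$ and $1<p<\infty$, we have $h^{-k}\mathcal E(X_y,h)\to\infty$ as $h\to0$.
- (b) There is $c_1>0$ such that $y(h)=(e^{-c_1/h^2},0,\dots,0)$ satisfies $\mathcal E(X_{y(h)},h)\ge ch^ke^{c_1/h^2}$ for $1\le p\le\infty$ and small $h$.

The main new tool is Proposition 6. It shows that flat Gaussian interpolation at nonuniform nodes is close, in operator norm, to interpolation by hyperbolic secants, which can be solved explicitly. On the lattice, a related approximation of the Gaussian cardinal function by a quotient $\sin/\sinh$ is known [10].

## 2. Reduction to Lebesgue constants

From now on $\lambda=h^2$, $T=h^{-2}$, and $h$ is small. Constants do not depend on $h$ unless this is indicated. We write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $Rf=f|_X$. Sequences on $X$ are identified with discrete measures.

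The matrix $(e^{-\lambda|x-y|^2})_{x,y\in X}$ is invertible on $\ell^2$ [11, Ch. 12], and its inverse decays exponentially off the diagonal [12]. So for each $a\in\ell^p(X)$ there is a unique function $Ga=e^{-\lambda|\cdot|^2}*\mu$, $\mu\in\ell^p(X)$, with $RGa=a$. Put
$$\Lambda(X,h)=\|G\|_{\ell^p\to L^p}.$$
On a product set, $G$ is the tensor product of the univariate operators. Fubini's theorem and testing on product data give
$$\Lambda(X_1\times\dots\times X_n,h)=\prod_i\Lambda(X_i,h).\tag{2.1}$$

We use two standard facts.

- **(F1)** $\|Rf\|_p\le C\|f\|_{W^k_p}$, by the Sobolev embedding on disjoint balls.
- **(F2)** If the derivatives of $\hat K$ of order at most $n+1$ have $L^1$ norm at most $A$, then $|K(x)|\le CA(1+|x|)^{-n-1}$. Hence convolution with $K$ maps both $L^p$ and $\ell^p(X)$ into $L^p$ with norm at most $CA$.

**Proposition 4.** For separated $X$, $\mathcal E(X,h)\ge ch^k(1+\Lambda(X,h))$. For quasi-uniform $X$, also $\mathcal E(X,h)\le Ch^k(1+\Lambda(X,h))$. The constants depend only on $n,p,k,q$, and on $Q$ in the second bound.

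*Proof.* By dilation,
$$\mathcal E=\sup_{f\ne0}\frac{\|f-GRf\|_p}{\|f\|_p+h^{-k}|f|_{W^k_p}}.$$
Let $\psi$ be a smooth bump supported in $|x|<q/4$, with $\psi(0)=1$. Taking $f=\psi*a$ gives $\mathcal E\ge ch^k(\Lambda-C)$. Taking a translate of $\psi$ that vanishes on $X$ gives $\mathcal E\ge ch^k$. Together these prove the lower bound.

For the upper bound, fix a Schwartz function $\phi$ with $\hat\phi=1$ on $|\xi|\le1$ and $\hat\phi=0$ on $|\xi|\ge2$. Put $\hat\phi_\varepsilon=\hat\phi(\cdot/\varepsilon)$. Let $Dv\in\ell^p(X)$ be the sequence of integrals of $v\in L^p$ over the Voronoi cells of $X$.

By the mean value theorem, the operator $Uv=\phi_{8\varepsilon}*(v-Dv)$ has kernel $O(\varepsilon^{n+1}(1+\varepsilon|x-y|)^{-n-1})$. Fix $\varepsilon$ so small that $\|U\|_{L^p\to L^p}\le1/2$.

Let $\hat\gamma=e^{-T|\xi|^2/4}$. By (F2), $\phi_\varepsilon*f=\gamma*u$ with $\|u\|_p\le CT^Ce^{T\varepsilon^2}\|f\|_p$. Put $v=(I-U)^{-1}u$ and $\mu=Dv$. Then $\|\mu\|_p\le C\|u\|_p$, and
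$$u-\mu=(v-Dv)-\phi_{8\varepsilon}*(v-Dv).$$
Thus $\phi_{4\varepsilon}*(u-\mu)=0$. By (F2) again,
$$\|\phi_\varepsilon*f-\gamma*\mu\|_{W^k_p}=\|(\gamma-\gamma*\phi_{4\varepsilon})*(u-\mu)\|_{W^k_p}\le CT^Ce^{-3T\varepsilon^2}\|f\|_p\le Ch^k\|f\|_p.$$
Taylor's formula gives $\|f-\phi_\varepsilon*f\|_{W_p^k}\le C|f|_{W^k_p}$. Since $GR$ fixes $\gamma*\mu$, (F1) yields
$$\|f-GRf\|_p\le C(1+\Lambda)\|f-\gamma*\mu\|_{W^k_p}\le C(1+\Lambda)\big(|f|_{W^k_p}+h^k\|f\|_p\big).\qquad\square$$

## 3. Comparison with the hyperbolic secant

In Sections 3–6 we work with a separated set $X=\{x_j\}\subset\mathbb R$. Define
$$\kappa(x)=\frac{\lambda}{2\pi}e^{\pi^2T/2}\operatorname{sech}\lambda x,\qquad m(x)=2\sqrt{\lambda/\pi}\,e^{-\lambda x^2}\cos\pi x,\qquad \hat g(\xi)=e^{T(\pi^2-\xi^2)/4}.$$
Thus $g$ is a multiple of $e^{-\lambda x^2}$, and $\|m\|_1+\|m'\|_1\le C$. We have
$$\hat\kappa(\xi)=\frac{e^{\pi^2T/2}}{2\cosh(\pi T\xi/2)},\qquad \hat m(\xi)=e^{-T(\xi-\pi)^2/4}+e^{-T(\xi+\pi)^2/4}.$$
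Multiplying gives the exact factorization
$$g=m*\kappa.\tag{3.1}$$

Next put
$$B(z)=\prod_j\big(\pm\tanh\lambda(z-x_j)\big),\qquad b=e^{\pi^2T/4}B,\qquad L_j(x)=\frac{b(x)}{b'(x_j)}\,\frac{\lambda}{\sinh\lambda(x-x_j)},$$
with the minus sign exactly when $x_j>0$. The product converges locally uniformly in $|\operatorname{Im}z|<\pi T/2$, and $|B|=1$ on the lines $|\operatorname{Im}z|=\pi T/4$.

Separation gives $\inf_j|B'(x_j)|>0$, so $|L_j(x)|\le C_{\lambda,q}e^{-\lambda|x-x_j|}$. Hence
$$Sa=\sum_ja_jL_j$$
defines a bounded operator $\ell^p\to L^p$ with $RS=I$. We write $\|S\|$ for its norm.

The next lemma is a form of the classical inversion of a Cauchy matrix.

**Lemma 5.** For real $x,y$,
$$\kappa(x-y)-\sum_jL_j(y)\kappa(x-x_j)=\frac\lambda{2\pi}\,b(x)b(y)\operatorname{sech}\lambda(x-y),\tag{3.2}$$
$$L_j(x)=\sum_l\frac{2\pi\lambda\operatorname{sech}\lambda(x_l-x_j)}{b'(x_l)b'(x_j)}\,\kappa(x-x_l).\tag{3.3}$$

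*Proof.* First let $X$ be finite. Then $B(z+i\pi T/2)=1/B(z)$. We claim that
$$\Big(\frac1{B(z)}-B(y)\Big)\operatorname{sech}\lambda(z-y)=\sum_l\frac{\operatorname{sech}\lambda(x_l-y)}{B'(x_l)}\,\frac{\lambda}{\sinh\lambda(z-x_l)}.$$
Both sides change sign under $z\mapsto z+i\pi T$ and tend to $0$ as $|\operatorname{Re}z|\to\infty$. On the left, the pole at $y+i\pi T/2$ cancels. The remaining poles are simple and have the same residues on both sides. Liouville's theorem proves the claim.

Take $z=x$, multiply by $B(x)$, and interchange $x$ and $y$. This gives (3.2). Taking $y=x_j$ and $z=x+i\pi T/2$ gives (3.3).

For infinite $X$, exhaust it by finite subsets. Omitting factors only increases $|B'(x_l)|$, so dominated convergence applies. $\square$

**Proposition 6.** Let $1\le p\le\infty$ and $N\ge1$. Suppose that $|b|\le T^N$ on $\mathbb R$ and $|b'(x_j)|\ge T^{-N}$ for all $j$. Put
$$\eta=T^{-1}(\log T)^2(1+\|S\|).$$
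If $T\ge C$ and $\eta\le c$, then
$$\|G-S\|_{\ell^p\to L^p}\le C\eta\,(1+\|S\|).$$
The constants depend only on $q$ and $N$.

*Proof.* We approximate each $Sa$ by a sum of Gaussians. Let $a\in\ell^p$ and $s=Sa$. By (3.3) and Schur's test, $s=\kappa*\mu$ with $\|\mu\|_p\le CT^{2N}\|a\|_p$.

Define $\varepsilon\asymp T^{-1}\log T$ by $e^{-\pi T\varepsilon/4}=T^{-2N-3}$. With $\phi$ as in Section 2, put
$$\chi_1(\xi)=\hat\phi\Big(\frac{\xi-\pi}\varepsilon\Big)+\hat\phi\Big(\frac{\xi+\pi}\varepsilon\Big).$$
Write $1-\chi_1=\chi_0+\chi_2$, with $\chi_0$ supported in $|\xi|\le\pi-\varepsilon$ and $\chi_2$ in $|\xi|\ge\pi+\varepsilon$. Define Schwartz functions by
$$\hat K_0=\chi_0(1-\hat m)/\hat g,\qquad \hat K_1=\chi_1(1-\hat m),\qquad \hat K_2=\chi_2(1-\hat m)\hat\kappa.$$
By (3.1),
$$s=g*\mu+g*u+K_1*s+K_2*\mu,\qquad u=K_0*s.\tag{3.4}$$

*Frequencies away from $\pm\pi$.* On $\operatorname{supp}\chi_0$ we have $1/\hat g\le T^{-2N-3}$. On $\operatorname{supp}\chi_2$ we have
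$$\hat\kappa\le e^{-\pi T(|\xi|-\pi)/2}\le T^{-2N-3}e^{-\pi T(|\xi|-\pi)/4}.$$
Each of the first two differentiations of $\hat K_0$ or $\hat K_2$ costs at most a factor $CT$ in these bounds. So (F2), applied to $K_0$, $K_2$ and $K_2'$, gives
$$\|u\|_p\le CT^{-2N-1}\|s\|_p,\qquad \|K_2*\mu\|_{W^1_p}\le CT^{-1}\|a\|_p.$$

*Frequencies near $\pm\pi$.* On $\operatorname{supp}\chi_1$ we have $|(1-\hat m)^{(l)}|\le CT\varepsilon^{2-l}$ for $l=0,1,2$. Translate and dilate each of the two pieces of $\hat K_1$ to $[-2,2]$; this preserves the $L^1$ norm of its inverse transform. Do the same for $\xi\hat K_1$. Then (F2) gives $\|K_1\|_1+\|K_1'\|_1\le CT\varepsilon^2$, so
$$\|K_1*s\|_{W^1_p}\le CT^{-1}(\log T)^2\|s\|_p.$$

*Discretizing $u$.* Define $\nu\in\ell^p$ by $\nu_j=\int L_ju$. Integrating (3.2) against $u(y)$ gives $\|\kappa*(u-\nu)\|_p\le T^{2N}\|u\|_p$. By (3.1),
$$\|g*(u-\nu)\|_{W^1_p}\le CT^{-1}\|s\|_p.$$

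By (3.4) and these estimates, the linear operator $Pa=g*(\mu+\nu)$ satisfies
$$\|Sa-Pa\|_{W^1_p}\le C\eta\|a\|_p.$$
Since $RS=I$, (F1) gives $\|RP-I\|\le C\eta$. Also $GRP=P$. Hence $G=P(RP)^{-1}$ for small $\eta$, and the Neumann series gives the result. $\square$

## 4. Weighted estimates for $S$

Let $X$ be quasi-uniform. The function $W=|b|/d_X$ extends to a positive continuous function with $W(x_j)=|b'(x_j)|$, and
$$|L_j(x)|=\frac{W(x)}{W(x_j)}\,\frac{\lambda\,d_X(x)}{|\sinh\lambda(x-x_j)|}.\tag{4.1}$$
Let $Hf(x)=\mathrm{p.v.}\int f(t)(x-t)^{-1}dt$. With $J$ ranging over intervals, put
$$\alpha(r)=\sup_{|J|=3r}\frac1r\|W\|_{L^p(J)}\|1/W\|_{L^{p'}(J)},\qquad \mathcal H=\sup_{|J|=4T}\|1_JWHW^{-1}1_J\|_{L^p\to L^p}.$$
We write $3J$ for the interval concentric with $J$ and three times as long, and similarly $4J$.

**Lemma 7.** Suppose that $W(x)\asymp W(y)$ for $|x-y|\le1$, uniformly in $T$. Then, summing over $r=1,2,4,\dots$,
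$$\|S\|\le C\sum_re^{-r/(4T)}\alpha(r).\tag{4.2}$$
For $1<p<\infty$, also
$$\|S\|\le C\mathcal H+C\sum_r\Big(\frac1r+\frac rT\Big)e^{-r/(4T)}\alpha(r).\tag{4.3}$$

*Proof.* Put
$$V_ra(x)=\frac{W(x)}r\sum_{|x-x_j|\le r}\frac{|a_j|}{W(x_j)}.$$
If $|J|=r$, Hölder's inequality gives $\|V_ra\|_{L^p(J)}\le C\alpha(r)\|a\|_{\ell^p(X\cap3J)}$. Summing over a partition of $\mathbb R$ gives $\|V_ra\|_p\le C\alpha(r)\|a\|_p$.

Let $t=x-x_j$. Since $d_X(x)\le\min(|t|,Q)$, the last factor in (4.1) is at most $C(1+|t|)^{-1}e^{-|t|/(2T)}$. Hence $|Sa|\le C\sum_re^{-r/(4T)}V_ra$, which proves (4.2).

For (4.3), partition $\mathbb R$ into intervals $J$ of length $T$. Let $\psi$ be a smooth bump of integral $1$ supported in $|t|<\min(q,1)/2$, and put
$$f_J=\sum_{x_j\in3J}\frac{a_j}{b'(x_j)}\psi(\cdot-x_j).$$
This function is supported in $4J$, so $\|bHf_J\|_{L^p(J)}\le C\mathcal H\|a\|_{\ell^p(X\cap3J)}$.

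Let $x\in J$. If $x_j\in3J$, then $|t|\le2T$ and
$$\Big|\frac\lambda{\sinh\lambda t}-H\psi(t)\Big|\le\frac CT+\frac C{|t|(1+|t|)},$$
as one sees by comparing both terms with $1/t$. Otherwise $|t|\ge T$ and $\lambda/|\sinh\lambda t|\le CT^{-1}e^{-|t|/T}$. Therefore, on $J$,
$$|Sa-bHf_J|\le C\sum_r\Big(\frac1r+\frac rT\Big)e^{-r/(4T)}V_ra.$$
Summing over the partition proves (4.3). $\square$

## 5. Theorem 1: (c) implies (a)

By (2.1) and Proposition 4, it suffices to show that a complete interpolating set $X\subset\mathbb R$ is quasi-uniform and has $\Lambda(X,h)=O(1)$. Since $\Lambda(tX,h)=t^{1/p}\Lambda(X,th)$, we may assume $\sigma=\pi$.

By [7, Section 2 and Theorem 1], $X$ is quasi-uniform and is the zero set of a real entire function $F$ of exponential type $\pi$ with simple zeros. Moreover, $w=|F|/d_X$ satisfies the Muckenhoupt condition
$$\|w\|_{L^p(J)}\|1/w\|_{L^{p'}(J)}\le C|J|\quad\text{for all intervals }J.\tag{5.1}$$
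(For the example after Theorem 1, $w\asymp(1+|x|)^{-2/3}$.)

Condition (5.1) implies that $v=\log w$ belongs to BMO. By the Hunt–Muckenhoupt–Wheeden theorem, it also implies that $wHw^{-1}$ is bounded on $L^p$; see [14, Ch. VI]. Let $v_r(x)$ be the mean of $v$ over $[x-r,x+r]$.

**Step 1.** We show that
$$\log W=v-v_T+O(1).\tag{5.2}$$
Since $\int|\log|F(t)||\,(1+t^2)^{-1}dt<\infty$ and $F$ is real with only real zeros, the Cartwright representation [13] gives
$$\log|F(x+iy)|=\pi|y|+(\mathsf P_{|y|}*\log|F|)(x),\tag{5.3}$$
where $\mathsf P_y$ is the Poisson kernel of the half-plane.

Let $\tau=\pi T/4$. The function $u=\log|F/b|$ is harmonic in $|\operatorname{Im}z|<2\tau$. For fixed $T$, it grows at most polynomially in $|\operatorname{Im}z|\le\tau$. To see this, use the mean value property on discs of radius $\tau/2$. The means of $|\log|b||$ are bounded by separation, and those of $|\log|F||$ are $O(1+|z|^2)$ by (5.3).

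On $|\operatorname{Im}z|=\tau$ we have $|b|=e^{\pi\tau}$, so $u(\cdot\pm i\tau)=\mathsf P_\tau*\log|F|$. The Poisson formula for the strip now gives, on $\mathbb R$,
$$u=\omega*\log|F|,\qquad \omega=\mathsf P_\tau*\Big(\frac1{2\tau}\operatorname{sech}\frac{\pi\,\cdot}{2\tau}\Big).$$
Here $\int\omega=1$ and $0\le\omega(x)\le CT/(T^2+x^2)$. Since $v\in\mathrm{BMO}$, we get $\omega*v=v_T+O(1)$. Also $\omega*\log d_X=O(1)$, because $|\log d_X|$ has bounded integrals over unit intervals. As $\log W=v-u$, this proves (5.2).

**Step 2.** We show that
$$v=v_{q/4}+O(1).\tag{5.4}$$
Let $x_j$ be a node nearest to $x$, and put $\tilde v(t)=\log|F(t)/(t-x_j)|$. Then $\tilde v(x)=v(x)$. On $|t-x|\le q/4$ we have $\tilde v=v+O(1)$. There Hadamard's factorization gives $\tilde v''(t)=-\sum_{l\ne j}(t-x_l)^{-2}=O(1)$. Averaging Taylor's formula over this symmetric interval proves (5.4).

**Step 3.** The means of $v$ over intervals $J'\subset J$ differ by at most $C\log(2|J|/|J'|)$. With (5.2) and (5.4), this gives the following, uniformly in $T$:

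- $|\log W|\le C\log T$;
- $W(x)\asymp W(y)$ for $|x-y|\le1$;
- on an interval of length $r$, the ratio $W/w$ varies by a factor at most $C(1+r/T)^C$.

The last property, (5.1), and the boundedness of $wHw^{-1}$ give $\alpha(r)\le C(1+r/T)^C$ and $\mathcal H\le C$. So $\|S\|\le C$ by (4.3). By the first property, Proposition 6 applies, and $\Lambda(X,h)\le C$. $\square$

## 6. Proof of Theorem 2

Let $x_j=j+\delta_j$ with $|\delta_j|\le\delta<1/2$. We may take $q=1-2\delta$ and $Q=1$. All estimates in this section are uniform over such sets.

### The weight

Let $I_j=[j-\frac12,j+\frac12)$, and put $\Delta(t)=\delta_j$ on $I_j$. The function $\varphi(t)=\log|\tanh\lambda t|$ satisfies
$$\int_{\mathbb R}\varphi=-\frac{\pi^2T}4,\qquad\varphi'(t)=\frac{2\lambda}{\sinh2\lambda t},\qquad|\varphi''(t)|\le\frac C{t^2}.$$
The first identity gives
$$\log|b(x)|=\sum_j\int_{I_j}\big(\varphi(x_j-x)-\varphi(t-x)\big)\,dt.$$
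The terms with $|j-x|\le2$ sum to $\log d_X(x)+O(1)$. By Taylor's formula, each other term equals $\int_{I_j}\Delta(t)\varphi'(t-x)\,dt+O(|j-x|^{-2})$. Since $\int_{|t|>1}|\varphi'(t)-t^{-1}1_{|t|<T}|\,dt\le C$, we obtain
$$\log W(x)=\int_{1<|t-x|<T}\frac{\Delta(t)}{t-x}\,dt+O(1).\tag{6.1}$$
In particular $|\log W|\le2\delta\log T+C$, and $W(x)\asymp W(y)$ for $|x-y|\le1$.

For an interval $J$ with centre $x_J$ and length $r\in[1,4T]$, define
$$E_J(z)=\exp\int_{3J}\frac{\Delta(t)\,dt}{t-z-i},\qquad c_J=\int_{r<|t-x_J|<T}\frac{\Delta(t)}{t-x_J}\,dt.$$
Note that $c_J=0$ if $r\ge T$. On the closed upper half-plane, $\log E_J$ is bounded and analytic, and $|\arg E_J|\le\pi\delta$.

For $x\in J$, the kernel integrated against $\Delta$ in $\log|E_J(x)|+c_J$ differs from the kernel in (6.1) by $O(1)$ in $L^1(dt)$. Estimating $\log|E_J|$ directly as well, we get
$$W\asymp e^{c_J}|E_J|\quad\text{and}\quad |E_J|^{\pm1}\le Cr^{2\delta}\qquad\text{on }J.\tag{6.2}$$

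We now use Kolmogorov's weak-type argument. If $\delta>0$, each of the functions $f=E_J^{\pm1/(2\delta)}$ has $\operatorname{Re}f\ge0$ and $|f(x_J+ir)|\le C$. For $s>0$, the harmonic function $\operatorname{Re}\frac f{f+s}$ is bounded, nonnegative, and at least $1/2$ where $|f|\ge s$. Evaluating its Poisson integral at $x_J+ir$ gives
$$|\{x\in J:|f(x)|>s\}|\le Cr/s.$$
With (6.2), this bounds the decreasing rearrangement of $|E_J|^{\pm1}$ on $J$ by $C(r/(1+t))^{2\delta}$. That bound is trivial for $\delta=0$.

Put
$$M_p(r)=r^{-1/p}\Big\|\Big(\frac r{1+t}\Big)^{2\delta}\Big\|_{L^p(0,r)}\asymp\begin{cases}1,&2\delta<1/p,\\(\log2r)^{1/p},&2\delta=1/p,\\r^{2\delta-1/p},&2\delta>1/p.\end{cases}$$
The rearrangement bound and (6.2) give
$$\alpha(r)\le C\,(M_pM_{p'})(\min(r,T)).\tag{6.3}$$
For $r>T$ this follows by covering with intervals of length $T$, for which $c_J=0$. Note that $(M_pM_{p'})(T)\asymp\Phi(T)$ when $2\delta>\beta$.

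### Upper bound for $\|S\|$

We need a quantitative form of the Helson–Szegő argument [14, Ch. IV].

**Lemma 8.** Let $1<p<\infty$ and $0<\varepsilon\le1$. Suppose that $\log E$ is bounded and analytic on the closed upper half-plane, with $|\arg E|\le\frac\pi2(1-\varepsilon)\beta$. Then $\|E\,Hf\|_p\le C_p\varepsilon^{-1}\|Ef\|_p$.

*Proof.* By duality, replacing $E$ by $1/E$, assume $p\ge2$. Put $p_1=2p/\varepsilon$, and define $\theta\in(0,1]$ by $1/p=\theta/2+(1-\theta)/p_1$. Then $\theta\ge(2-\varepsilon)/p$. So $Z=E^{2/\theta}$ has $|\arg Z|\le\vartheta:=\frac\pi2(1-\varepsilon/2)$.

For $f_1,f_2$ in the Hardy space $H^2$ we have $\int f_1f_2Z=0$. Hence
$$\Big|\int f_1f_2|Z|\Big|=\Big|\int f_1f_2(|Z|-Z\cos\vartheta)\Big|\le\sin\vartheta\int|f_1f_2Z|.$$
Write $f=f_1+\bar f_2$, so that $|Hf|=\pi|f_1-\bar f_2|$. Expanding the squares shows that $H$ has norm at most
$$\pi\Big(\frac{1+\sin\vartheta}{1-\sin\vartheta}\Big)^{1/2}\le\frac C\varepsilon$$
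on $L^2(|Z|dx)$. On unweighted $L^{p_1}$ its norm is at most $Cp_1$. Stein–Weiss interpolation [15] between these two bounds proves the lemma. $\square$

We now prove $\|S\|\le C\Phi(T)$ in four cases.

- **$2\delta>\beta$.** By (6.3), $\alpha(r)\le C\min(r/T,1)^{2\delta-\beta}\Phi(T)$. Apply (4.2).
- **$2\delta=\beta=0$.** Here $\alpha\le C$, and (4.2) gives $\|S\|\le C\log T$.
- **$2\delta<\beta$.** Here $\alpha\le C$. Lemma 8, applied to $E_J$ with $\varepsilon=1-2\delta/\beta$, gives $\mathcal H\le C$. Apply (4.3).
- **$2\delta=\beta>0$.** Here $\alpha\le C\log T$. Put $\varepsilon=1/\log T$. By (6.2), $W\asymp|E_J|^{1-\varepsilon}$ on $J$ when $|J|=4T$. Lemma 8, applied to $E_J^{1-\varepsilon}$, gives $\mathcal H\le C\log T$. Apply (4.3).

### Lower bounds for $\|S\|$

We use the standard two-block perturbation (compare [9]). Let $j_0=\lceil4T\rceil$. Take $\delta_j=\delta$ for $0<j\le j_0$ and $\delta_j=-\delta$ otherwise. By (6.1),
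$$W(x)\asymp\Big(\frac T{1+|x|}\Big)^{2\delta}\asymp\frac1{W(j_0+x)}\qquad(|x|\le T).$$
Choose the data with $a_jb'(x_j)\ge0$. If all nodes carrying nonzero data lie in $(x,x+8T)$, the terms of $Sa(x)$ have the same sign, so
$$|Sa(x)|\ge c\,d_X(x)\sum_j\frac{W(x)\,|a_j|}{W(x_j)(x_j-x)}.\tag{6.4}$$
The factor $d_X$ is bounded below on a fixed portion of each unit interval, so it affects the norms below only by a constant.

- **$2\delta>\beta$.** Use $x\in[-T,0]$ and the nodes $x_{j_0+j}$, $1\le j\le T$. Choosing $|a|$ extremal in Hölder's inequality gives $\|S\|\ge cM_p(T)M_{p'}(T)$.
- **$2\delta=\beta=1/p$.** Take $|a_j|=j^{-1/p}$ for $1\le j\le T$, and $x=-t$ with $t\ge1$. The sum in (6.4) is at least $ct^{-1/p}\sum_{t\le j\le T}j^{-1}$.
- **$2\delta=\beta=1/p'$.** Take $|a_{j_0+j}|=j^{-1/p}$ for $1\le j\le T$, and $x=j_0-t$ with $1\le t\le T$. The sum is at least $ct^{-1/p}\sum_{1\le j\le t}j^{-1}$.

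In the last two cases the sum is at least $ct^{-1/p}\log T$ for $T^{1/3}\le t\le T^{2/3}$, while $\|a\|_p\asymp(\log T)^{1/p}$. So $\|S\|\ge c\log T$. Thus this set has $\|S\|\ge c\Phi(T)$ whenever $2\delta\ge\beta$.

Now let $p\in\{1,\infty\}$, and let the perturbations $\delta_j$ be arbitrary. Then $\|S\|$ equals $\sup_j\|L_j\|_1$ or $\sup_x\sum_j|L_j(x)|$, respectively. Use (4.1) on the intervals $[x_l+q/4,x_l+q/2]$, and bound the supremum below by an average. In both cases,
$$\|S\|\ge\frac cT\sum_{\substack{1\le j,l\le T\\ j\ne l}}\frac{W(x_l)}{W(x_j)\,|l-j|}\ge c\log T.$$
The last step pairs $(j,l)$ with $(l,j)$ and uses $t+1/t\ge2$.

### Conclusion

The upper bound gives $\|S\|\le CT^{2\delta}\log T$, and $2\delta<1$. So Proposition 6 applies, with $\eta\to0$ uniformly, and
$$1+\Lambda(X,h)=(1+o(1))(1+\|S\|).$$
Theorem 2 follows from (2.1) and Proposition 4. When $2\delta<\beta$, the required lower bound $ch^k$ is already contained in Proposition 4. $\square$

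## 7. Necessity, and moving one node

Let $X\subset\mathbb R^n$ be separated. Suppose that $1<p<\infty$ and that $\Lambda(X,h)$ is bounded along a sequence $h\to0$. Then a subsequence of the operators $G$ converges in the weak operator topology to a bounded operator $G_0:\ell^p\to L^p$. We call $G_0$ a *flat limit*.

**Lemma 9.** Let $f$ be a Schwartz function with spectrum in $|\xi|\le r$, and let $s=GRf$. For $\rho>r$,
$$\int_{|\xi|>\rho}(1+|\xi|)|\hat s(\xi)|\,d\xi\le Ce^{-cT}\|f\|_2,\tag{7.1}$$
with constants depending only on $n,r,\rho$. If $G_0$ is a flat limit, then $G_0Rf$ has spectrum in $|\xi|\le r$, and $s\to G_0Rf$ pointwise along the subsequence. In particular, $G_0Rf=f$ on $X$.

*Proof.* We use the classical minimum-norm property of kernel interpolation. The function $e^{T|\xi|^2/4}\hat s$ is the Fourier transform of an $\ell^1$ measure on $X$, and $f-s$ vanishes on $X$. So $\hat f-\hat s$ is orthogonal to $\hat s$ in $L^2(e^{T|\xi|^2/4}d\xi)$. Hence
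$$\int|\hat s|^2e^{T(|\xi|^2-r^2)/4}\,d\xi\le\|\hat f\|_2^2,$$
and Cauchy–Schwarz gives (7.1).

Let $\hat\psi\in C_c^\infty$ equal $1$ near $|\xi|\le r$. By (7.1), $s-\psi*s\to0$ uniformly. By weak convergence, $\psi*s\to\psi*G_0Rf$ pointwise and boundedly. Hence $G_0Rf=\psi*G_0Rf$ for every such $\psi$, and this function is the pointwise limit of $s$. $\square$

### Theorem 1: (b) implies (c)

First let $X\subset\mathbb R$ have a flat limit $G_0$. Put
$$\sigma=\inf\{r>0:\text{ some nonzero }f\in PW^p_r\text{ vanishes on }X\}.$$
Multiplying by a Schwartz function with small spectrum shows that $\sigma$ is unchanged if $f$ is required to be Schwartz. In particular, $\sigma$ does not depend on $p$. It is finite: by Ingham's theorem [16], $X$ together with one extra point is interpolating for $PW_r^2$ when $r$ is large.

Let $r>\sigma$ and $x_j\in X$. Take a nonzero Schwartz function in $PW_r^p$ that vanishes on $X$. Divide out its zero at $x_j$, with multiplicity, and normalize. This gives a Schwartz function in $PW^p_r$ whose restriction to $X$ is the unit sequence $e_j$.

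By Lemma 9, $G_0e_j\in PW^p_r$ for all $r>\sigma$, and $RG_0e_j=e_j$. So $G_0e_j$ is a nonzero element of $PW_\sigma^p$, which forces $\sigma>0$. The operator $R$ is bounded on $PW_\sigma^p$. By continuity, $G_0$ maps $\ell^p$ into $PW^p_\sigma$, and $RG_0=I$.

Now let $f$ be a Schwartz function in $PW^p_r$ with $r<\sigma$. By Lemma 9, $f-G_0Rf$ lies in $PW_r^p$ and vanishes on $X$. By the definition of $\sigma$, it is zero. Such functions $f$ are dense in $PW^p_\sigma$, so $G_0R=I$ there. Thus $X$ is complete interpolating for $PW^p_\sigma$.

The argument also shows that no flat limit is zero. Hence $\liminf_{h\to0}\Lambda(X,h)>0$ for every separated $X\subset\mathbb R$.

Finally, suppose that a product set satisfies (b). By Proposition 4 and (2.1), $\prod_i\Lambda(X_i,h)$ is bounded along a sequence $h\to0$. Each factor is bounded below, so each is bounded above along that sequence. Thus every $X_i$ has a flat limit, and (c) follows.

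Since (a) trivially implies (b), Theorem 1 is proved. $\square$

### Proof of Theorem 3

After permuting coordinates, assume $y_1\notin\mathbb Z$. Let $\psi$ be a Schwartz function with $\psi(0)=1$ and spectrum in $|\xi|\le\varepsilon\le1/2$. Put
$$f(x)=\psi(x-y)\,\frac{\sin\pi x_1}{\sin\pi y_1}.$$
Its restriction to $X_y$ is the unit sequence $e_y$, and its spectrum lies in $|\xi|\le\pi+\varepsilon<4$.

The function $s=Ge_y$ vanishes on $\mathbb Z^n\setminus\{0\}$. By Poisson summation,
$$\sum_{l\in\mathbb Z^n}\hat s(\xi+2\pi l)=s(0).$$
Integrate over the ball of radius $0.4$ about $(\pi,\dots,\pi)$. Its translates by $2\pi\mathbb Z^n$ are disjoint. They lie in $|\xi|>4$, because $\pi\sqrt n>4.4$ for $n\ge2$. So (7.1), with $\varepsilon=1/2$ and $\rho=4$, gives
$$|s(0)|+\int_{|\xi|>4}(1+|\xi|)|\hat s|\,d\xi\le\frac{Ce^{-2c_1T}}{|\sin\pi y_1|},\tag{7.2}$$
where $C$ and $c_1>0$ depend only on $n$.

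**(a)** If the assertion fails, Proposition 4 provides a flat limit $G_0$. Since $\varepsilon$ is arbitrary, Lemma 9 shows that $G_0e_y\in L^p$ has spectrum in the ball $|\xi|\le\pi$, and hence in $[-\pi,\pi]^n$. By Lemma 9 and (7.2), this function vanishes on all of $\mathbb Z^n$. The Plancherel–Pólya sampling theorem then makes it zero. This contradicts $G_0e_y(y)=1$.

**(b)** Let $y=(t,0,\dots,0)$ with $t=e^{-c_1T}$. The right side of (7.2) is at most $Ct$. Since $s(y)=1$ and $|s(0)|\le Ct$, we have $\|\nabla s\|_\infty\ge1/(2t)$ for small $h$.

With $\phi_4$ as in Section 2, (7.2) also gives
$$\|\nabla s\|_\infty\le\|\nabla\phi_4*s\|_\infty+Ct\le C\|s\|_p+Ct.$$
Hence $\Lambda(X_y,h)\ge\|s\|_p\ge c/t$. These sets $X_y$ are uniformly separated, so Proposition 4 completes the proof. $\square$
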